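\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\kp}{{\varkappa^\perp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The uniqueness of helicity can be proved\\ without generic transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Throughout, $Q$ is a compact connected oriented smooth 3--manifold, possibly
with boundary, and $j:\partial Q\to Q$ is the inclusion. Exact 2--forms $B$ on
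$Q$ with $j^*B=0$ make up the space $\cB$ of exact incompressible flows, and
those without zeros make up its subset $\cB^\circ$. Diffeomorphisms isotopic to
the identity form a group $\cD$, which acts on $\cB$ by pull-back. Kudryavtseva
\cite{K} showed that a $\cD$--invariant functional with a regular and
$C^1$--continuous derivative is constant along paths of constant helicity in
$\cB^\circ$. Her proof relies on the transitivity of $C^1$--generic
incompressible flows, and through it on the connecting lemma for pseudo-orbits.
We give a self-contained proof of the whole theorem. The only result from
dynamics that it quotes is the Poincar\'e recurrence theorem.

\section{Flux, helicity and differentiable functionals on the set $\cB$}

The setting is that of \cite{K}. (Connectedness of $Q$ is tacit there.
Without it, the helicity of one component would be a counterexample.)

\begin{Def}
Fix a complement $\kp$ to the kernel of
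$j_*:H_1(\partial Q;\QQ)\to H_1(Q;\QQ)$. Let $\cA_\kp$ consist of the 1--forms
$A$ on $Q$ for which $j^*A$ is closed and has zero periods on $\kp$. Let
$\cA\subseteq\cA_\kp$ consist of those for which $j^*A$ is exact.

(A) The \emph{flux} of $B\in\cB$ is the linear function
$[\partial\Pi]\mapsto\int_\Pi B$ on $\ker j_*$, where $\Pi$ is a 2--chain with
boundary in $\partial Q$. It records the periods on $\ker j_*$ of any primitive
of $B$.

(B) The \emph{helicity} of $B\in\cB$ is $\cH(B):=\int_QB\wedge A$, where
$A\in\cA_\kp$ and $dA=B$.
\end{Def}

We consider two cases at once:
\begin{equation}\label{eq:cases}
\begin{aligned}
&\text{either } \cB':=\{B\in\cB \text{ with a prescribed flux}\}
 \text{ and } \cA':=\cA,\\
&\text{or } \cB':=\cB \text{ and } \cA':=\cA_\kp .
\end{aligned}
\end{equation}
In both, $\cB'+d\cA'\subseteq\cB'$, and $\cA'$ contains all exact 1--forms and
all $A$ with $j^*A=0$. Let $\cB''\subseteq\cB'\cap\cB^\circ$ be $C^1$--open in
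$\cB'$.

\begin{Def}\label{def:diff}
A functional $I:\cB'\to\RR$ has a \emph{regular and $C^1$--continuous
derivative} on $\cB''$ if there are continuous 2--forms $K_I(B)$, $B\in\cB''$,
such that
\begin{equation}\label{eq:der}
\frac{d}{du}\Big|_{u=0}I(B+dA_u)=\int_QK_I(B)\wedge\dot A_0
\end{equation}
for all smooth families $A_u\in\cA'$ with $dA_0=0$, and the map
$B\mapsto K_I(B)$ is continuous from the $C^1$--topology to the
$C^0$--topology. The dot stands for $d/du$.
\end{Def}

\begin{Def}
A set $\cB'''\subseteq\cB''$ is \emph{$\cH|_{\cB''}$--connected} if any two of
its forms with equal helicities are the ends of a piecewise smooth path in
$\cB''$ along which $\cH$ is constant.
\end{Def}

\begin{Exa}[the derivative of the helicity]\label{exa}
A smooth path $B_u$ in $\cB'$ has a smooth family of primitives
$A_u\in\cA_\kp$. Indeed, the Hodge decomposition gives primitives that depend
linearly and continuously on $B_u$. Their periods on $\kp$ can be removed by
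subtracting closed forms, because $j_*$ is injective on $\kp$. In both cases
\eqref{eq:cases} the forms $A_u-A_{u_0}$ and $\dot A_u$ lie in $\cA'$, since a
constant flux means that the remaining periods are constant. Stokes' formula
gives
\begin{equation}\label{eq:hel}
\frac{d}{du}\cH(B_u)=2\int_QB_u\wedge\dot A_u+\langle\dot A_u,A_u\rangle,
\qquad \langle A,A'\rangle:=\int_{\partial Q}A\wedge A'.
\end{equation}
The boundary term vanishes if $\cA'=\cA$. If $\cA'=\cA_\kp$ and $\kp$ is not
isotropic for the intersection form of $\partial Q$, it need not vanish.
\end{Exa}

\section{$C^1$--small perturbations that join two invariant open sets}
\label{sec:pert}

Fix a Riemannian metric on $Q$, with volume form $\mu$. For $B\in\cB^\circ$
define $X$ by $i_X\mu=B$. This field has no zeros and is tangent to
$\partial Q$, and its flow $\varphi^t$ preserves $\mu$ and $B$. We call its
trajectories the \emph{trajectories of $B$}. Let $\ell$ be a smooth arc in the
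interior of $Q$ with ends $p\ne q$.

\begin{Prop}
Suppose that no closed trajectory of $B\in\cB^\circ$ meets $\ell$. Let
$U\ni p$ and $V\ni q$ be open sets invariant under $\varphi^t$, and let
$\eps>0$. Then there is a smooth 1--form $A$, supported in the interior of $Q$,
such that $\|dA\|_{C^1}<\eps$ and some trajectory of $B+dA$ meets both $U$ and
$V$.
\end{Prop}

Spreading a jump over many small pushes is Pugh's idea \cite{P,PR}. Cutting out
superfluous returns with the help of tiles goes back to Hayashi \cite{H}, and
the use of several disjoint tiled boxes to Bonatti and Crovisier \cite{BC}; see
\cite{C} for an exposition. Two changes make the argument short. First, Pugh's
algebraic lemma is replaced by Lemma~\ref{lem:lin}, which comes from minimizing
one function. Second, we work along a single arc. The topological towers of
\cite{BC} and the analysis near periodic orbits can then be replaced by
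Lemmas~\ref{lem:closed} and~\ref{lem:chain}.

\begin{Def}
Let $D\subset\RR^2$ be a small open disc about $0$, and $\omega=dx\wedge dy$.

(A) A \emph{transversal} is an embedding $\sigma$ of $D$ into the interior of
$Q$ with $\sigma^*B=\omega$. By Darboux's theorem, one passes through every
interior point. If the map $(w,t)\mapsto\varphi^t\sigma(w)$ is injective on
$D\times J$, where $J$ is a segment, we call it a \emph{box}. In its
coordinates $B=\omega$.

(B) Let $\beta\ge0$ be a bump function inside $J$ with integral $1$, let
$\chi\in C_c^\infty(D)$, and let $v,w_*\in\RR^2$. The \emph{push by $v$} is the
1--form
\begin{equation}\label{eq:push}
A=\beta(t)H(w)\,dt,\qquad H(w)=\chi(w)\,\omega(v,w-w_*),
\end{equation}
extended by zero outside the box.
\end{Def}

The form $B+dA=\omega+\beta\,dH\wedge dt$ has no zeros. Over a disc on which
$\chi=1$, its kernel is spanned by $\partial_t+\beta(t)v$. So if this disc
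contains $w$ and $w+v$, the trajectory that enters the box at $w$ leaves it at
$w+v$.

The first lemma is a weak form of the Kupka--Smale theorem; compare \cite{R}.

\begin{Lem}\label{lem:closed}
For every $B\in\cB^\circ$ there are arbitrarily $C^\infty$--small 1--forms $A$
with $j^*A=0$ such that no closed trajectory of $B+dA$ meets $\ell$.
\end{Lem}

\begin{proof}
The forms $A$ with $j^*A=0$ and $B+dA\in\cB^\circ$ make up an open subset of a
Fr\'echet space. Let $\varphi_A^t$ be the flow of $B+dA$. Let $C$ run through a
countable base of compact neighbourhoods in $\ell\times(0,\infty)$. The sets
\[
\cZ_C=\{A:\ \varphi_A^t(z)=z\text{ for some }(z,t)\in C\}
\]
are closed, so their boundaries are nowhere dense. By Baire's theorem there is
an arbitrarily small $A$ on none of these boundaries.

Suppose that $z\in\ell$ is periodic for $\varphi_A^t$, with least period
$\tau$. Take a small box of $B+dA$ that avoids $z$ and meets the trajectory of
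$z$ only along the axis $w=0$. The forward and backward trajectories of a point
$z'\in\ell$ near $z$ first reach the box at coordinates $g^+(z')$ and
$g^-(z')$, which are smooth in $z'$. Add a push by a small $v$, with $\chi=1$
near $0$. If $C$ is a small neighbourhood of $(z,\tau)$ and $(z',t)\in C$, the
new trajectory of $z'$ crosses the box exactly once in time $t$. It can
therefore close up only if $v=g^-(z')-g^+(z')$. These $v$ lie on a smooth image
of an arc, a set of zero area. Hence $A\in\cZ_C$ is a limit of forms outside
$\cZ_C$, contrary to its choice.
\end{proof}

The normalization in the next proof is the radial isotropic position of Barthe
and Forster \cite{Ba,F}, applied to ellipses instead of vectors.

\begin{Lem}\label{lem:lin}
Let $|\cdot|_1,\dots,|\cdot|_N$ be Euclidean norms on $\RR^2$. After each is
multiplied by a suitable constant, there is a Euclidean norm $|\cdot|$ such
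that $|\cdot|\le|\cdot|_n$ for all $n$ and any $a,b\in\RR^2$ are joined by a
sequence $a=w_0,w_1,\dots,w_N=b$ with
\[
|w_n-a|\le|b-a|,\qquad |w_n-w_{n-1}|_n\le\tfrac2N\,|b-a| .
\]
\end{Lem}

\begin{proof}
Write $|v|_n^2=v^TG_n^{-1}v$ with $G_n$ positive definite. The function
$\sum_n\log\tr(SG_nS^T)$ of $S\in SL_2(\RR)$ tends to $+\infty$ with $\|S\|$,
so it has a minimum. After a linear change of coordinates the minimum is at the
identity matrix $\mathbf 1$. Let $|\cdot|$ be the standard norm in these
coordinates, and rescale so that $\tr G_n=1$. Then $G_n\le\mathbf 1$, whence
$|v|\le|v|_n$ and $|G_nv|_n^2=v^TG_nv\le|v|^2$. Differentiating at the minimum
gives $\sum_n\tr(YG_n)=0$ for all traceless $Y$. Thus
$\sum_nG_n=\frac N2\mathbf 1$, and the points
$w_n=a+\frac2N(G_1+\dots+G_n)(b-a)$ are as required.
\end{proof}

Let $k\ge8$ and $N\ge1$ be integers, to be chosen below, and put $L=2N+1$. For
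a disc $\Delta$, we write $s\Delta$ for the concentric disc with $s$ times the
radius.

\begin{Def}
Let $\sigma:D\to Q$ be a transversal with $\sigma(0)$ on a non-closed
trajectory. Its \emph{tube} is $T=\varphi^{[0,L]}\sigma(D)$, and $D$ is the
\emph{base} of $T$. For $n=1,\dots,N$ put
\[
\sigma_n(w)=\varphi^{2n-1+l_n(w)}\sigma(w),\qquad |v|_n=\|d\sigma_n(0)v\|,
\]
where the linear function $l_n$ is chosen to make the transversal $\sigma_n$
orthogonal to $X$ at $w=0$. The \emph{$n$-th box} of $T$ is
$F_n(w,t)=\varphi^t\sigma_n(w)$, $0\le t\le1$.
\end{Def}

If $D$ is small, the tube is embedded and $|l_n|<1/2$ on $D$. The boxes are
then disjoint, and a trajectory running through $T$ crosses them in order, with
the same coordinate $w$ in each.

\begin{Lem}\label{lem:size}
There is a constant $c$, depending only on $B$ and the metric, such that the
following holds once $D$ is small enough. For every $n$, every closed
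$|\cdot|_n$--disc $\Delta\subset D$ and all $a,b\in\frac4k\Delta$, there is a
push $A$ in the $n$-th box, supported over $\Delta$, that takes $a$ to $b$ and
has $\|dA\|_{C^1}\le c/k$.
\end{Lem}

\begin{proof}
Let $\Delta$ have centre $w_*$ and radius $R$. In \eqref{eq:push} take $v=b-a$
and $\chi(w)=\chi_0(|w-w_*|_n/R)$, where $\chi_0$ is a fixed cut-off equal to
$1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We have $|v|_n\le8R/k$ and
$|\omega(u,u')|\le\|B\|_{C^0}|u|_n|u'|_n$. Hence the first derivatives of $H$
are $O(R/k)$ and the second are $O(1/k)$, both measured in $|\cdot|_n$. These
constants depend only on $\|B\|_{C^0}$.

It remains to pass from the metric $|\cdot|_n^2+dt^2$ of the box to that of
$Q$. On the axis, $dF_n=d\varphi^t\circ(d\sigma_n(0)\oplus X)$ with
$0\le t\le1$, and the sum is orthogonal. So $dF_n^{-1}$ is bounded there by a
constant depending only on $B$ and the metric. For small $D$, twice this bound
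holds in the whole box. The second derivatives of $F_n^{-1}$ do depend on the
tube. But in the derivative of $dA=\beta\,dH\wedge dt$ they are multiplied by
$dH=O(R/k)$, so for small $D$ they contribute at most $1/k$.
\end{proof}

We call a tube \emph{thin} if its base is small enough for Lemma~\ref{lem:size}
and the paragraph before it. Lemma~\ref{lem:size} involves only the ratio of
two radii, so it is unaffected by rescaling the norms $|\cdot|_n$.

\begin{Lem}\label{lem:chain}
Under the assumptions of the proposition, there are pairwise disjoint thin
tubes $T_0,\dots,T_m$ such that $T_0\subset U$, $T_m\subset V$, and any two
consecutive tubes are met by a common trajectory.
\end{Lem}

\begin{proof}
There is $\delta>0$ with the following property: for any $z,z'\in\ell$, the
times $s\in[-4L,4L]$ for which $\varphi^s$ takes some point of the
$\delta$--ball about $z$ into the $\delta$--ball about $z'$ differ from each
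other by less than $1$. Otherwise, letting $\delta\to0$, we would get
$\varphi^s(z)=\varphi^{s'}(z)$ with $z\in\ell$ and $s\ne s'$.

Through each $z\in\ell$ take a transversal disc $\Sigma_z$ inside the
$\delta$--ball, so small that $\varphi^{[0,L]}\Sigma_z$ and
$\varphi^{[3L,4L]}\Sigma_z$ are thin tubes. Take $\Sigma_p\subset U$ and
$\Sigma_q\subset V$. The open sets $W_z=\varphi^{(-1,4L+1)}\Sigma_z$ cover the
connected set $\ell$. So there is a sequence $p=z_0,\dots,z_m=q$ in which
consecutive sets $W_{z_i}$ intersect. Choose a shortest one. Then
non-consecutive sets $W_{z_i}$ are disjoint.

For $i=0,1,\dots,m$ in turn, let $T_i$ be one of the two tubes just named in
$W_{z_i}$, chosen disjoint from $T_{i-1}$. This is possible. Indeed, $T_{i-1}$
has length $L$ and the two candidates are $2L$ apart in time. If $T_{i-1}$ met
both, two times in $[-4L,4L]$ differing by at least $L$ would take points of
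$\Sigma_{z_{i-1}}$ into $\Sigma_{z_i}$, against the choice of $\delta$.
Finally, a trajectory through $W_{z_{i-1}}\cap W_{z_i}$ meets both $T_{i-1}$
and $T_i$.
\end{proof}

We also need Whitney's covering of a bounded open set $D$ in a Euclidean plane.
Put $r(w)=\frac1{10}\dist(w,\partial D)$, and take a maximal set of centres $w$
whose open discs of radii $r(w)/3$ are disjoint. The open discs $E$ with these
centres and radii $r(w)$ are called \emph{tiles}. They cover $D$, by maximality
and because $r$ is $\frac1{10}$--Lipschitz. Clearly $4E\subset D$. If $4E$
meets $4E'$, the ratio of their radii is at most $7/3$. Comparing areas, we see
that \emph{each $4E$ meets at most $M$ of the discs $4E'$}, where $M$ is an
absolute constant.

\begin{proof}[Proof of the proposition]
Choose $k\ge8$ with $c/k<\eps$, put $N=4k^M$, and take the tubes of
Lemma~\ref{lem:chain}. In the base of each tube, rescale the norms $|\cdot|_n$
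by Lemma~\ref{lem:lin} and construct tiles for the resulting norm $|\cdot|$.

A \emph{pass} through a tube is a sequence $(w_0,\dots,w_N)$ of points of its
base. It enters at $\sigma(w_0)$ and exits at $\varphi^L\sigma(w_N)$. Its
\emph{$n$-th step} is the pair $(w_{n-1},w_n)$, to be performed in the $n$-th
box. A \emph{route} is a finite sequence of passes, the first through $T_0$ and
the last through $T_m$, such that the trajectory of $B$ from the exit of each
pass first returns to $\bigcup T_i$ at the entry of the next pass.

Suppose that a route contains a pass $(w_0,\dots,w_N)$ and a later pass
$(w'_0,\dots,w'_N)$ through the same tube. For any $n$ we may replace these
two, and all passes between them, by
\begin{equation}\label{eq:cut}
(w_0,\dots,w_{n-1},w'_n,\dots,w'_N).
\end{equation}
The result is a shorter route.

\smallskip
\emph{Step 1: a route with at most one pass per tile.}
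Call two tiles neighbours if some trajectory of $B$ crosses both. Overlapping
tiles are neighbours and the bases are connected. So, by
Lemma~\ref{lem:chain}, a chain of neighbours leads from a tile of $T_0$ to a
tile of $T_m$. The trajectories crossing two given neighbours fill an open set.
By Poincar\'e's theorem one of them is recurrent, so it crosses the first tile
and, at a later pass, the second. Follow these pieces of trajectories,
switching from each to the next inside their common tile. This gives a route in
which every pass has $w_0$ and $w_N$ in one tile.

Take a shortest route with this property, and assign to each pass $\pi$ a tile
$E_\pi$, of radius $r_\pi$, that contains $w_0$ and $w_N$. By \eqref{eq:cut},
no tile is assigned twice. Now replace the intermediate points of each pass by
those of Lemma~\ref{lem:lin}. Since $|w_N-w_0|<2r_\pi$, we obtain
\begin{equation}\label{eq:steps}
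w_n\in3E_\pi,\qquad |w_n-w_{n-1}|_n<4r_\pi/N=k^{-M}r_\pi .
\end{equation}

\smallskip
\emph{Step 2: grouping the steps into well separated cells.}
Fix a tube and a number $n$, and measure distances in $|\cdot|_n$. For each
pass $\pi$ through this tube, let $u_\pi$ be its point $w_{n-1}$. As
$|\cdot|\le|\cdot|_n$, the closed disc of radius $r_\pi$ about $u_\pi$ lies in
$4E_\pi$. So it contains $u_{\pi'}$ for at most $M$ passes $\pi'$, including
$\pi$ itself. Hence one of the $M$ numbers
$\rho_\pi\in\{k^{-1}r_\pi,\dots,k^{-M}r_\pi\}$ has the property that
\begin{equation}\label{eq:gap}
\text{no point $u_{\pi'}$ satisfies}\quad
\rho_\pi<|u_{\pi'}-u_\pi|_n\le k\rho_\pi .
\end{equation}
Go through the passes in order of decreasing $\rho_\pi$. Mark $\pi$ unless
$|u_\pi-u_{\pi'}|_n\le\rho_{\pi'}$ for some $\pi'$ already marked. For each
marked $\pi$, let $\Delta_\pi$ be the closed disc of radius $k\rho_\pi/2$ about
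$u_\pi$. Call the disc $\frac4k\Delta_\pi$, of radius $2\rho_\pi$, an
\emph{$n$--cell}.

The discs $\Delta_\pi$ lie in the base. They are disjoint, because by
\eqref{eq:gap} the distance between two marked points exceeds $k$ times the
larger of their numbers $\rho$. Moreover, the $n$-th step of every pass $\pi$
lies in one $n$--cell. Indeed, $u_\pi$ is within $\rho_{\pi'}$ of a marked
point $u_{\pi'}$ with $\rho_{\pi'}\ge\rho_\pi$ (possibly $\pi'=\pi$), and the
step is shorter than $\rho_\pi$ by \eqref{eq:steps}.

\smallskip
\emph{Step 3: the perturbation.}
Fix the cells of Step 2 for all tubes and all $n$. Consider the routes in
which, for every $n$, each $n$-th step lies in an $n$--cell of its tube. We
have just found one. Take a shortest one. By \eqref{eq:cut}, no $n$--cell
contains the $n$-th steps of two of its passes.

Realize each step by the push of Lemma~\ref{lem:size}, supported in the $n$-th
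box over the disc $\Delta_\pi$ around its cell. Let $A$ be the sum of these
pushes. Their supports are disjoint, so $\|dA\|_{C^1}\le c/k<\eps$, and each
step is affected only by its own push. Thus the route is traced by a trajectory
of $B+dA$, which goes from $T_0\subset U$ to $T_m\subset V$.
\end{proof}

\section{Main result}

The theorem below is due to Kudryavtseva \cite{K}, and so is the plan of
showing that the derivative of $I$ defines a first integral which must be
constant. Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} proved a
version for closed manifolds, and our proof of Lemma~\ref{lem:int} is close to
their first two steps. Both papers obtain the constancy from Bessa's theorem
\cite{Be}, the version for flows of the generic transitivity theorem of
\cite{BC}. In \cite{K} one must also adapt Bessa's proof to exact fields with a
given flux, and then smooth the resulting $C^1$--fields. Section~\ref{sec:pert}
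replaces all of this, and its perturbations are smooth and exact by
construction. Khesin, Peralta-Salas and Yang \cite{KPY} also avoid
transitivity, but they apply Sard's theorem to the first integral, so their
method does not cover densities $K_I(B)$ that are merely continuous.

\begin{Thm}
Let $\cB'$ be as in \eqref{eq:cases}, and let $\cB''\subseteq\cB'\cap\cB^\circ$
be $C^1$--open in $\cB'$. Suppose that $I:\cB'\to\RR$ is $\cD$--invariant and
has a regular and $C^1$--continuous derivative on $\cB''$. Then for every
$\cH|_{\cB''}$--connected set $\cB'''\subseteq\cB''$ there is a function
$h:\RR\to\RR$ such that $I=h\circ\cH$ on $\cB'''$.
\end{Thm}

\begin{Lem}\label{lem:int}
For $B\in\cB''$ we have $K_I(B)=\lambda_BB$, where $\lambda_B\in C(Q)$ is
constant on the trajectories of $B$. The map $B\mapsto\lambda_B$ is continuous
from the $C^1$--topology to the $C^0$--topology.
\end{Lem}

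\begin{proof}
Let $Z$ be a vector field supported in the interior of $Q$, with flow $\psi_u$.
Then $\psi_u^*B=B+dA_u$, where $A_u=\int_0^u\psi_s^*(i_ZB)\,ds\in\cA$.
Invariance and \eqref{eq:der} give $\int_QK_I(B)\wedge i_ZB=0$. As $Z$ is
arbitrary, $K_I(B)\wedge\theta=0$ for every covector $\theta$ that annihilates
$X$. This means that $K_I(B)=\lambda_BB$. Since $B$ has no zeros, both
continuity claims follow from Definition~\ref{def:diff}.

Next take $A_u=u\,df$ in \eqref{eq:der}. This gives
$\int_Q\lambda_B\,(Xf)\,\mu=0$ for all $f\in C^\infty(Q)$. Replacing $f$ by
$f\circ\varphi^t$, we see that $\int_Q\lambda_B\,(f\circ\varphi^t)\,\mu$ does
not depend on $t$. Since $\varphi^t$ preserves $\mu$, it follows that
$\lambda_B\circ\varphi^t=\lambda_B$.
\end{proof}

\begin{proof}[Proof of the theorem]
We first show that $\lambda_B$ is constant for every $B\in\cB''$. Join two
interior points $p,q$ by a smooth arc $\ell$ in the interior of $Q$. It
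suffices to prove that $\lambda_B(p)=\lambda_B(q)$. By Lemma~\ref{lem:closed}
and the continuity of $B\mapsto\lambda_B$, we may assume that no closed
trajectory of $B$ meets $\ell$.

Suppose that $\lambda_B(p)<a<b<\lambda_B(q)$. Apply the proposition to
$U=\{\lambda_B<a\}$ and $V=\{\lambda_B>b\}$. It gives forms $B'\in\cB''$,
arbitrarily $C^1$--close to $B$, with a trajectory that meets $U$ and $V$. As
$\lambda_{B'}$ is constant on this trajectory,
$\|\lambda_{B'}-\lambda_B\|_{C^0}\ge(b-a)/2$. This contradicts continuity. The
roles of $p$ and $q$ are symmetric, so $\lambda_B$ is constant.

Now let $B_u$ be a smooth path in $\cB''$ along which $\cH$ is constant, and
let $A_u$ be as in Example~\ref{exa}. By \eqref{eq:der} and \eqref{eq:hel},
\begin{equation}\label{eq:last}
\frac{d}{du}I(B_u)=\lambda_{B_u}\int_QB_u\wedge\dot A_u
=-\tfrac12\lambda_{B_u}\langle\dot A_u,A_u\rangle .
\end{equation}
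This is zero if $\cA'=\cA$, and also if the pairing vanishes on $\cA_\kp$.

In the remaining case there are $A_1,A_2\in\cA'$ with
$e:=\langle A_1,A_2\rangle\ne0$. We claim that then $\lambda_B=0$ for all
$B\in\cB''$. Suppose that $\lambda_B\ne0$. Take $A_3$ supported in the interior
of $Q$ with $\int_QB\wedge A_3\ne0$, and put $B_t=B+\sum_it_i\,dA_i$ for small
$t\in\RR^3$. The function $f(t)=I(B_t)$ is of class $C^1$, and
\[
df=\lambda_{B_t}\alpha,\qquad
\alpha:=\sum_i\Big(\int_QB_t\wedge A_i\Big)dt_i,\qquad
d\alpha=e\,dt_1\wedge dt_2,
\]
the last equality by Stokes' formula. Since $\partial f/\partial t_3\ne0$ at
$0$, the level set of $f$ through $0$ contains a $C^1$--graph over a small disc
in the $(t_1,t_2)$--plane. The form $\alpha$ vanishes on this graph. But its
integral over the boundary of the graph is $e$ times the area of the disc. This
contradiction proves the claim.

Thus \eqref{eq:last} vanishes in every case, and $I$ is constant along
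piecewise smooth paths of constant helicity in $\cB''$. Hence forms in $\cB'''$
with equal helicities have equal values of $I$, which is the assertion of the
theorem.
\end{proof}

\end{document}
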